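# A short proof of the central limit theorem for bilinear forms of the resolvent under elliptical distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin and Zhou stated a joint central limit theorem (CLT) for bilinear forms of the resolvent of an elliptical sample covariance matrix. We give a short, self-contained proof. Starting from the deterministic equivalent, we insert the observations one at a time, each in place of a multiple of the population covariance matrix. One rank-one expansion then controls the bias, the fluctuation and the covariance, and Cauchy's formula gives tightness across the real axis. The proof also shows that one coefficient of the covariance, as originally printed, is incorrect when the limiting law of the radius is not a point mass. We prove the theorem with the correct coefficient.

**MSC:** 60B20, 60F05, 62H15. **Keywords:** sample covariance matrix; elliptical distribution; resolvent; central limit theorem; method of characteristics.

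## 1. Introduction and motivation

Many statistics in high dimension depend on the eigenvectors of a sample covariance matrix $S_n$ as well as on its eigenvalues. They are usually studied through the bilinear forms $\boldsymbol\pi_1^T(S_n-z)^{-1}\boldsymbol\pi_2$. For populations with independent components, Gaussian limits for such forms go back to Bai, Miao and Pan [1] and Pan and Zhou [13]. Quantitative deterministic equivalents can be found in [7] and, for products of two resolvents, in [16].

A centered elliptical population has the form $\rho\,\Gamma u$, where $u$ is uniform on the unit sphere and the radius $\rho$ is independent of $u$. The common radius makes the coordinates dependent. The sample eigenvalues in this model were studied in [6, 8], and the joint CLT for bilinear forms is the main theorem of Yin and Zhou [17, Theorem 2.3].

Their proof, the only one we know, follows the scheme of [1]. It decomposes the resolvent by conditional expectations, and finds the covariance using an independent copy of the sample and leave-two-out resolvents. The bias is treated separately. For its decisive estimate, and for moment bounds on resolvents near the real axis, the proof refers to earlier papers.

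We use a different decomposition. The deterministic equivalent of the resolvent has the form $(\tau\Sigma_n-z)^{-1}$. We write $\tau\Sigma_n$ as a sum of $n$ equal terms and replace them, in order, by the $n$ rank-one terms of $S_n$. The equation defining $\tau$ says precisely that each replacement has mean zero to leading order. This has three consequences.

1. **The proof is elementary.** It consists of one Sherman–Morrison expansion, two applications of Gronwall's inequality and a telescoping sum. It needs no copy of the sample, no leave-two-out resolvents, no separate treatment of the bias and no stability analysis of the limiting equations. No resolvent is estimated on the real axis.
2. **The assumptions are no stronger.** Only the fourth moment of the radius is used, and its limiting law need not have bounded support.
3. **The covariance is corrected.** Our formula agrees with [17] when the limiting radius is constant. Otherwise the coefficient $h_2$ printed there is wrong (Remark 2.2).

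The ingredients have a history. Marchenko and Pastur [12] added rank-one terms successively and solved the resulting equation by characteristics. Our interpolation is a discrete, matrix-valued form of that idea. In continuous time, characteristics have been used for local laws [15], CLTs [9] and products of resolvents [4]. For covariance matrices, Ma and Misiakiewicz [11] follow a characteristic in the span of $I$ and $\Sigma_n$ along an Ornstein–Uhlenbeck flow. Our tightness argument uses a damping factor of Phragmén–Lindelöf type [14], and is an easy case of the log log principle of Carleman and Levinson [3, 10].

Section 2 states the results and Section 3 gives an application. After a brief discussion, Appendix A contains the proofs and Appendix B three standard lemmas.

We write $\|A\|$, $\|A\|_F$ and $\|A\|_*$ for the spectral, Frobenius and nuclear norms, and $\|X\|_s$ for the $L^s$ norm of a random variable. Covariances of complex variables are taken without conjugation.

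## 2. Prior definitions and main results

### 2.1. Definitions and model assumptions

The normalized sample covariance matrix of [17] is
$$
S_n=\frac1n\sum_{k=1}^n t_k\,y_ky_k^T,\qquad t_k=\frac{\rho_k^2}{\sqrt{m_p}},\qquad y_k=\sqrt p\,\Gamma_nu_k .
$$

- **Assumption (a).** The radii $\rho_k$ are i.i.d. with $E\rho_1^2=p$ and $E\rho_1^4=m_p<\infty$. The directions $u_k$ are i.i.d., uniform on $S^{p-1}$, and independent of the radii.
- **Assumption (b).** The real non-random $p\times p$ matrices $\Gamma_n$ are bounded in spectral norm. The empirical spectral distribution $H_{1n}$ of $\Sigma_n=\Gamma_n\Gamma_n^T$ converges weakly to $H_1$, and the law $H_{2n}$ of $t_1$ converges weakly to $H_2$.
- **Assumption (c).** $c_n=p/n\to c\in(0,\infty)$.

Thus $Et_k^2=1$ and $Ey_ky_k^T=\Sigma_n$. We take $H_1,H_2\ne\delta_0$, since the functions appearing in the theorem of [17] are defined only in that case.

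### 2.2. First order limit: the deterministic equivalent

For $z\in\mathbb C^+$, the system
$$
zg_1=-c\int\frac{x\,dH_1(x)}{1+g_2x},\qquad zg_2=-\int\frac{y\,dH_2(y)}{1+g_1y}\tag{2.1}
$$
has a unique solution $(g_1(z),g_2(z))\in\mathbb C^+\times\mathbb C^+$. Both functions are Stieltjes transforms of positive measures on $[0,\infty)$ [5, Propositions 1.1 and 1.2], so they extend to $\mathbb C\setminus[0,\infty)$ with $g_i(\bar z)=\overline{g_i(z)}$. This fact defines the objects in the theorem, and it is the only result from random matrix theory that the proof uses.

Let $g_{1n}^0,g_{2n}^0$ be the solution for $(c_n,H_{1n},H_{2n})$, and put
$$
T_n(z)=-z^{-1}\bigl(I+g_{2n}^0(z)\Sigma_n\bigr)^{-1}.
$$

**Theorem 2.1.** *Assume (a)–(c) and fix a bounded subset of $\mathbb C$. There are constants $C,m$ such that, for all large $n$, all non-real $z$ in this set and all non-random $B$ with $\|B\|_*\le1$,*
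$$
\bigl\|\operatorname{tr}B\{(S_n-z)^{-1}-T_n(z)\}\bigr\|_2\le n^{-1/2}\exp\bigl(C|\Im z|^{-m}\bigr).
$$

### 2.3. Bilinear forms for the resolvent

In [17], $z$ ranges over a region $\mathcal Z$ on which the resolvent and $(I+g_{2n}^0\Sigma_n)^{-1}$ exist and are bounded with high probability. We make this precise as follows, reading existence at real points as analytic continuation.

- **Assumption (d).** The set $\mathcal Z\subset\mathbb C\setminus\{0\}$ is open. For each compact $\mathcal K\subset\mathcal Z$, the probability that $S_n$ has an eigenvalue in $\mathcal K$ tends to zero. For large $n$, $T_n$ is holomorphic near $\mathcal K$ and bounded on $\mathcal K$ uniformly in $n$.

This holds automatically for $\mathcal Z=\mathbb C\setminus[0,\infty)$. It also allows $\mathcal Z$ to cross the positive axis, outside the spectrum or in a gap.

Let $\boldsymbol\pi_{n1},\dots,\boldsymbol\pi_{nJ}$ be non-random real unit vectors, with $J$ fixed, and set
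$$
M_n^{ij}(z)=\sqrt p\;\boldsymbol\pi_{ni}^T\{(S_n-z)^{-1}-T_n(z)\}\boldsymbol\pi_{nj}.
$$
The pair considered in [17] is $(M_n^{12},M_n^{34})$. As there, we suppose that the limits
$$
r_{ij}(z_1,z_2)=\lim_{n\to\infty}\boldsymbol\pi_{ni}^T(I+g_{2n}^0(z_1)\Sigma_n)^{-1}\Sigma_n(I+g_{2n}^0(z_2)\Sigma_n)^{-1}\boldsymbol\pi_{nj}
$$
exist for $z_1,z_2\in\mathcal Z$, and we write $r_{ij}(z)=r_{ij}(z,z)$. By Vitali's theorem, these limits then exist and are holomorphic on the connected set $\mathcal Z\cup(\mathbb C\setminus[0,\infty))$ in each variable. In particular they exist at conjugate points.

Define
$$
\begin{aligned}
\kappa(z_1,z_2)&=\int\frac{y^2\,dH_2(y)}{(1+g_1(z_1)y)(1+g_1(z_2)y)}=\frac{z_1g_2(z_1)-z_2g_2(z_2)}{g_1(z_1)-g_1(z_2)},\\
\beta(z_1,z_2)&=\frac{c}{z_1z_2}\int\frac{x^2\,dH_1(x)}{(1+g_2(z_1)x)(1+g_2(z_2)x)}=\frac{z_1g_1(z_1)-z_2g_1(z_2)}{z_1z_2\,(g_2(z_1)-g_2(z_2))},
\end{aligned}
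$$
and $d=\kappa\beta$. The quotient forms follow by subtracting (2.1) at the two points.

**Theorem 2.2.** *Under (a)–(d), the process $(M_n^{ij})_{i,j\le J}$ converges weakly, in the uniform norm on each compact subset of $\mathcal Z$, to a centered Gaussian process $(M^{ij})$. It satisfies $M^{ij}(\bar z)=\overline{M^{ij}(z)}$ and*
$$
\operatorname{Cov}\bigl(M^{ij}(z_1),M^{kl}(z_2)\bigr)=h_1\,(r_{ik}r_{jl}+r_{il}r_{jk})+h_2\,r_{ij}(z_1)\,r_{kl}(z_2).\tag{2.2}
$$
*Functions written without arguments are evaluated at $(z_1,z_2)$, and*
$$
h_1=\frac{c\,\kappa}{z_1^2z_2^2\,(1-d)},\qquad
h_2=\frac{c\,\{\kappa-z_1z_2\,g_2(z_1)g_2(z_2)\}}{z_1^2z_2^2\,(1-d(z_1,z_1))(1-d(z_2,z_2))}.
$$
*At real points, (2.2) is understood by continuity.*

On the event of vanishing probability that the compact set contains an eigenvalue, we set $M_n=0$.

**Remark 2.1 (unbounded radii).** If $H_{2n}$ has unbounded support, as for Gaussian data, $T_n$ may fail to continue across the positive axis. Suppose $P(t_1>b)=o(1/n)$. Conditioning on $\max_kt_k\le b$ then changes the law of the sample by $o(1)$ in total variation. The proof uses only $Et_1^2\le1$ and weak convergence, so the theorem also holds with $T_n$, and Assumption (d), taken for the conditioned law.

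**Remark 2.2 (the coefficient $h_2$).** The functions $d$ and $h_1$ are those of [17]. With $\underline m=-z^{-1}-g_1g_2$, the second coefficient printed there is
$$
\frac{c\,g_2'(z_1)g_2'(z_2)\{\underline m(z_1)g_2(z_2)-\underline m(z_2)g_2(z_1)\}}{g_2(z_1)g_2(z_2)\{g_1(z_1)-g_1(z_2)\}}=\lambda(z_1)\lambda(z_2)\,h_2,
\qquad
\lambda=\frac{\int y(1+g_1y)^{-2}dH_2}{\int y(1+g_1y)^{-1}dH_2}.
$$
The equality uses $z^2(1-d(z,z))g_2'=\int y(1+g_1y)^{-2}dH_2$, obtained by differentiating (2.1). The extra factor enters in the evaluation of the term $\mathcal I_3$ in [17], where the numerator of $\lambda$ is replaced by its denominator. If $H_2$ is a point mass, both coefficients vanish. Otherwise they differ.

There is a check that does not rely on our proof. Take $\Sigma_n=I$, and let $t_1$ have a fixed bounded law with $\mu_j=Et_1^j$. Separating the diagonal and off-diagonal terms of the double sum $S_n^2$ gives
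$$
p\operatorname{Cov}\bigl((S_n)_{11},(S_n^2)_{22}\bigr)\to c\operatorname{Cov}(t_1,\;ct_1^2+2\mu_1t_1).
$$
This is the coefficient of $z_1^{-2}z_2^{-3}$ in (2.2) for the corresponding coordinate vectors. The printed formula gives the additional term $c^2\mu_2\operatorname{Var}(t_1)/\mu_1$.

## 3. A statistical application

Theorem 2.2 yields the CLT for eigenvector statistics that motivated [17]. Let $\mathcal C\subset\mathcal Z$ be a positively oriented rectangle that encloses the spectrum of $S_n$ with probability tending to one. Let $f_1,\dots,f_s$ be holomorphic on and inside $\mathcal C$.

**Corollary 3.1.** *Under the assumptions of Theorem 2.2, the variables*
$$
\sqrt p\,\Bigl\{\boldsymbol\pi_{n1}^Tf_a(S_n)\boldsymbol\pi_{n1}+\frac1{2\pi \mathrm i}\oint_{\mathcal C}f_a(z)\,\boldsymbol\pi_{n1}^TT_n(z)\boldsymbol\pi_{n1}\,dz\Bigr\},\qquad a\le s,
$$
*converge jointly to centered Gaussian variables with covariances*
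$$
-\frac1{4\pi^2}\oint_{\mathcal C}\oint_{\mathcal C}f_a(z_1)f_b(z_2)\bigl\{2h_1\,r_{11}(z_1,z_2)^2+h_2\,r_{11}(z_1)r_{11}(z_2)\bigr\}\,dz_1dz_2 .
$$

Indeed, with probability tending to one these variables equal $-(2\pi \mathrm i)^{-1}\oint_{\mathcal C} f_aM_n^{11}\,dz$, which is a continuous linear functional of $M_n^{11}$.

## 4. Concluding discussion

The proof explains the two terms in (2.2). By Lemma A.5 below, each observation contributes a centered quadratic form in its direction and a centered function of its radius. The first produces $h_1$. The second produces $h_2$, and it disappears when the radius concentrates. This accounts for the transition observed in [17] between $\operatorname{Var}(\rho_1^2)=o(p^2)$ and $\operatorname{Var}(\rho_1^2)\asymp p^2$.

## Appendix A. Proof of the main theorems

### A.1. Some definitions and preliminary results

We drop the index $n$ from $\Sigma_n$, $T_n$ and $\boldsymbol\pi_{ni}$. Since $H_1\neq\delta_0$, we may take $n$ so large that $n^{-1}\operatorname{tr}\Sigma$ is bounded below. Let $z$ be a non-real point of a fixed bounded set, and let $\eta=|\Im z|$. The letter $K$ denotes a quantity $C\eta^{-m}$, where $C$ and $m$ may change from line to line but do not depend on $z$, $n$ or $k$.

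Put $g=g_{1n}^0(z)$, $\tau=-zg_{2n}^0(z)$ and $\psi_k=t_k/(1+t_kg)$. The equations defining $g$ and $\tau$ become
$$
\tau=E\psi_k,\qquad g=\frac1n\operatorname{tr}\Sigma T,\qquad T=(\tau\Sigma-z)^{-1}.\tag{A.1}
$$
The interpolation is
$$
G_k=\Bigl(\frac1n\sum_{j\le k}t_jy_jy_j^T+\Bigl(1-\frac kn\Bigr)\tau\Sigma-z\Bigr)^{-1},\qquad G_0=T,\quad G_n=(S_n-z)^{-1}.
$$
For $k\ge1$, let $R_k$ be the same expression with the sum restricted to $j<k$, and let $\Delta_k=G_k-G_{k-1}$. All these matrices are symmetric.

Write $E_k$ for the conditional expectation given $(t_j,u_j)_{j\le k}$. A quantity with index $k$ is *predictable* if it is a function of $(t_j,u_j)_{j<k}$. For example, $R_k$ is predictable. Finally, set
$$
q_k=\frac1ny_k^TR_ky_k,\qquad \varphi_k=\frac{t_k}{1+t_kq_k},\qquad e_k=\frac1n\operatorname{tr}\Sigma G_k-g,\qquad \varepsilon_k(A)=y_k^TAy_k-\operatorname{tr}A\Sigma .
$$
By (A.1), $e_0=0$.

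**Lemma A.1.** *We have $\|G_k\|,\|R_k\|\le1/\eta$, $|\varphi_k|\le Kt_k$ and $|\psi_k|\le K$. For fixed $z$, $g_{in}^0(z)\to g_i(z)$ for $i=1,2$.*

*Proof.* By conjugation we may assume $\Im z>0$. Then $\Im\tau\le0$ by (A.1), and $\Im(\tau/z)=-\Im g_{2n}^0<0$. So if $R$ is any of the matrices $G_k,R_k$, we have $\Im R^{-1}\preceq-\eta I$ and $\Im(zR)^{-1}\preceq0$. These give $\|R\|\le1/\eta$ and $\Im(zR)\succeq0$. Consequently
$$
|z|\,|1+t_kq_k|\ge\Im(z+t_kzq_k)\ge\eta,
$$
and $|\varphi_k|\le Kt_k$. The same argument with $g$ in place of $q_k$ gives $|\tau|\le K\,Et_k\le K$. Hence $\Im T\succeq\eta TT^*\succeq K^{-1}I$, so $\Im g\ge1/K$ and $|\psi_k|\le1/\Im g\le K$.

For fixed $z$, the pair $(g,\tau)$ therefore stays in a compact subset of $\{\Im g>0,\ \Im\tau\le0\}$. On this set the integrands $y/(1+gy)$ and $x/(\tau x-z)$ are bounded, continuous, and Lipschitz in $(g,\tau)$, uniformly for $y\ge0$ and bounded $x\geq0$. So every limit point of $(g_{1n}^0,g_{2n}^0)$ solves (2.1). It satisfies $\Im g_1>0$ and $\Im(zg_1)\ge0$, and hence $\Im g_2>0$. By uniqueness it is $(g_1(z),g_2(z))$. ∎

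The resolvent identity and the Sherman–Morrison formula give
$$
R_k-G_{k-1}=\frac\tau nG_{k-1}\Sigma R_k,\qquad G_k-R_k=-\frac{\varphi_k}nR_ky_ky_k^TR_k.\tag{A.2}
$$
In particular, $R_k-G_{k-1}$ is predictable and has norm at most $K/n$. The whole proof rests on the next expansion.

**Lemma A.2.** *Let $B_k$ be predictable with $\|B_k\|_*\le1$, and put $\omega_k=y_k^TR_kB_kR_ky_k$. Then $E_{k-1}|\omega_k|^4\le K$ and*
$$
n\operatorname{tr}B_k\Delta_k=-(\psi_k\omega_k-\tau E_{k-1}\omega_k)+(E\psi_1^2)\,e_{k-1}\,E_{k-1}\omega_k+Z_k,\tag{A.3}
$$
*where the term in parentheses is a martingale difference and*
$$
|E_{k-1}Z_k|+E_{k-1}|Z_k|^2\le K\delta_k,\qquad \delta_k=|e_{k-1}|^2+n^{-1}.
$$

*Proof.* We use throughout that $t_k$ is independent of $y_k$ and of the past. With (A.1), this gives the martingale property. By (A.2), $E_{k-1}q_k=g+e_{k-1}+O(K/n)$. Lemma B.1 now yields
$$
E_{k-1}|\omega_k|^4\le K,\qquad E_{k-1}|q_k-g|^4\le K\delta_k^2,\qquad |E_{k-1}\varepsilon_k(R_k)\varepsilon_k(R_kB_kR_k)|\le K.\tag{A.4}
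$$
Again by (A.2), $n\operatorname{tr}B_k\Delta_k=\tau E_{k-1}\omega_k-\varphi_k\omega_k+O(K/n)$. So (A.3) holds with
$$
Z_k=(\psi_k-\varphi_k)\omega_k-(E\psi_1^2)\,e_{k-1}E_{k-1}\omega_k+O(K/n).
$$
Moreover,
$$
\psi_k-\varphi_k=\psi_k\varphi_k(q_k-g)=\psi_k^2(q_k-g)-\psi_k^2\varphi_k(q_k-g)^2.\tag{A.5}
$$

The first equality gives $|\psi_k-\varphi_k|\le Kt_k|q_k-g|$. Since $Et_k^2=1$, the bound on $E_{k-1}|Z_k|^2$ follows from (A.4) and the Cauchy–Schwarz inequality.

For the mean we use the second equality. Its last term contributes at most $KE_{k-1}|q_k-g|^2|\omega_k|\le K\delta_k$. Its first term contributes
$$
(E\psi_1^2)\,E_{k-1}[(q_k-g)\omega_k]=(E\psi_1^2)\,e_{k-1}E_{k-1}\omega_k+O(K/n),
$$
by the last bound in (A.4). This cancels the second term of $Z_k$. ∎

### A.2. Proof of Theorem 2.1

Theorem 2.1 is the case $B_j=B$, $k=n$ of the following lemma.

**Lemma A.3.** *For predictable $B_j$ with $\|B_j\|_*\le1$ and every $k\le n$,*
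$$
\Bigl\|\sum_{j\le k}\operatorname{tr}B_j\Delta_j\Bigr\|_2\le e^Kn^{-1/2}.
$$

*Proof.* Since $|e_{j-1}|\le K$, Lemma A.2 shows that $n\operatorname{tr}B_j\Delta_j$ has conditional second moment at most $K$. Its conditional mean is at most $K(|e_{j-1}|+n^{-1})$ in modulus. By the orthogonality of martingale differences,
$$
\Bigl\|\sum_{j\le k}\operatorname{tr}B_j\Delta_j\Bigr\|_2\le Kn^{-1/2}+\frac Kn\sum_{j<k}\|e_j\|_2.\tag{A.6}
$$
For $B_j=\Sigma/n$, whose nuclear norm is bounded, the sum on the left is $e_k$. Gronwall's inequality (Lemma B.2) gives $\|e_k\|_2\le Ke^Kn^{-1/2}$. Substituting this in (A.6) proves the lemma. ∎

### A.3. Proof of Theorem 2.2

We first evaluate products of two resolvents along the interpolation. We then write $M_n$ as a martingale, apply the martingale CLT, and prove tightness.

Until Section A.3.4 the spectral parameters are fixed and non-real, and constants may depend on them. We write $O_s(a_n)$ for a random variable whose $L^s$ norm is at most $Ca_n$, uniformly in $k$ and in test matrices of bounded nuclear norm. By Lemma A.3 and (A.4),
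$$
e_k=O_2(n^{-1/2}),\qquad q_k-g=O_2(n^{-1/2}),\qquad E\delta_k=O(n^{-1}).\tag{A.7}
$$

#### A.3.1. Products of two resolvents

Let $\tilde z$ be a second spectral parameter, and mark the quantities attached to it with a tilde. Put
$$
Q_k=G_k\Sigma\tilde G_k,\qquad b_k=\frac1n\operatorname{tr}\Sigma Q_k,\qquad \kappa_n=E\psi_1\tilde\psi_1,\qquad \theta_k=1-\frac kn\,\kappa_nb_0 .
$$
As in the proof of Lemma A.1, $\kappa_n\to\kappa(z,\tilde z)$ and $b_0\to\beta(z,\tilde z)$. Hence $\theta_n\to1-d(z,\tilde z)$.

**Lemma A.4.** *For large $n$, the numbers $|\theta_k|$ are bounded away from zero. For non-random $B$ of bounded nuclear norm,*
$$
\operatorname{tr}BQ_k=\theta_k^{-1}\operatorname{tr}BQ_0+O_1(n^{-1/2}).
$$

*Proof.* Let $D_k=\theta_kQ_k-Q_0$. Then $D_0=0$ and
$$
D_k-D_{k-1}=\theta_k\bigl(\Delta_k\Sigma\tilde G_{k-1}+G_{k-1}\Sigma\tilde\Delta_k\bigr)+\theta_k\Delta_k\Sigma\tilde\Delta_k-\frac{\kappa_nb_0}nQ_{k-1}.\tag{A.8}
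$$
Take the trace against $B$ and sum over $k$. The terms linear in $\Delta_k$ or $\tilde\Delta_k$ have predictable coefficients of bounded nuclear norm, so they sum to $O_2(n^{-1/2})$ by Lemma A.3.

In the quadratic term, insert (A.2). Each product containing $R_k-G_{k-1}$ or its tilde version gains a factor $1/n$, and we obtain
$$
n\operatorname{tr}B\Delta_k\Sigma\tilde\Delta_k=\varphi_k\tilde\varphi_k\cdot\frac{y_k^TR_k\Sigma\tilde R_ky_k}n\cdot y_k^T\tilde R_kBR_ky_k+O_1(n^{-1}).
$$
We consider the three factors in turn.

- By (A.5), the first differs from $\psi_k\tilde\psi_k$ by at most $C(1+t_k^2)(|q_k-g|+|\tilde q_k-\tilde g|)$.
- The second is bounded, because $\|y_k\|^2\le p\|\Sigma\|$. By Lemma B.1 it equals $b_{k-1}+O_2(n^{-1/2})$.
- The third is $O_2(1)$ and has conditional mean $\operatorname{tr}BQ_{k-1}+O(n^{-1})$.

Using (A.7), the Cauchy–Schwarz inequality and the independence of $t_k$, we find
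$$
n\operatorname{tr}B\Delta_k\Sigma\tilde\Delta_k=\kappa_nb_{k-1}\operatorname{tr}BQ_{k-1}+W_k+O_1(n^{-1/2}).
$$
Here $W_k=O_2(1)$ is the martingale difference obtained by centering $\psi_k\tilde\psi_kb_{k-1}\,y_k^T\tilde R_kBR_ky_k$. Summing (A.8) therefore gives
$$
\operatorname{tr}BD_k=\frac{\kappa_n}n\sum_{j\le k}(\theta_jb_{j-1}-b_0)\operatorname{tr}BQ_{j-1}+O_1(n^{-1/2}).
$$
Now $\theta_jb_{j-1}-b_0=n^{-1}\operatorname{tr}\Sigma D_{j-1}+O(n^{-1})$, and $\operatorname{tr}BQ_{j-1}$ is bounded. Thus
$$
E|\operatorname{tr}BD_k|\le Cn^{-1/2}+\frac Cn\sum_{j<k}E\Bigl|\frac1n\operatorname{tr}\Sigma D_j\Bigr|.
$$
Gronwall's inequality gives $\operatorname{tr}BD_k=O_1(n^{-1/2})$, first for $B=\Sigma/n$ and then for every $B$.

The case $B=\Sigma/n$ also shows that $|b_0|\le C|\theta_k|+Cn^{-1/2}$. Since $1\le|\theta_k|+|\kappa_nb_0|$, the numbers $|\theta_k|$ are bounded below for large $n$, and we may divide by them. ∎

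In particular, $d(z,\tilde z)\neq1$ at non-real points.

#### A.3.2. Reduction to a martingale

In this subsection $\tilde z=z$, so that $\kappa_n=E\psi_1^2$ and $Q_0=T\Sigma T$.

**Lemma A.5.** *Let $B$ be non-random with $\|B\|_*\le1$, and put $a=\theta_n^{-1}\operatorname{tr}BQ_0$. Then*
$$
\sqrt n\operatorname{tr}B(G_n-T)=-\frac1{\sqrt n}\sum_{k=1}^nX_k+O_1(n^{-1/4}),\qquad X_k=\psi_k\,\varepsilon_k(R_kBR_k)+a(\psi_k-\tau).
$$

*Proof.* To cancel the middle term of (A.3), we let the test matrix vary with $k$:
$$
B_k=B+\Bigl(1-\frac kn\Bigr)\kappa_na\,\frac\Sigma n .
$$
These matrices have bounded nuclear norm, $B_n=B$, and
$$
\operatorname{tr}B_kQ_0=a\theta_n+\Bigl(1-\frac kn\Bigr)a\kappa_nb_0=a\theta_k .
$$
Define $\omega_k$ from $B_k$ as in Lemma A.2. By Lemma A.4,
$$
E_{k-1}\omega_k=\operatorname{tr}B_kQ_{k-1}+O(n^{-1})=a+O_1(n^{-1/2}).
$$
The difference $E_{k-1}\omega_k-a$ is bounded, so it is also $O_2(n^{-1/4})$.

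The increment of $\operatorname{tr}B_k(G_k-T)$ at step $k$ is $\operatorname{tr}B_k\Delta_k-\kappa_na\,e_{k-1}/n$. Summing these increments and using (A.3), we get
$$
n\operatorname{tr}B(G_n-T)=-\sum_k(\psi_k\omega_k-\tau E_{k-1}\omega_k)+\kappa_n\sum_ke_{k-1}(E_{k-1}\omega_k-a)+\sum_kZ_k .
$$
By (A.7), the second sum is $O_1(n^{1/4})$. By (A.7) and Lemma A.2, the conditional means of the $Z_k$ sum to $O_1(1)$ and their centered parts sum to $O_2(1)$. In the first sum,
$$
\psi_k\omega_k-\tau E_{k-1}\omega_k-X_k=\psi_k\,\varepsilon_k\bigl(R_k(B_k-B)R_k\bigr)+(\psi_k-\tau)(E_{k-1}\omega_k-a).
$$
Since $\|B_k-B\|_F=O(n^{-1/2})$, Lemma B.1 shows that these are martingale differences of size $O_2(n^{-1/4})$. Their sum is $O_2(n^{1/4})$. Dividing by $\sqrt n$ completes the proof. ∎

#### A.3.3. Convergence in finite dimensions

The vectors need not be distinct, so it suffices to compute the covariance for the indices $1,2,3,4$. Let $X_k,a$ be given by Lemma A.5 for $B=\boldsymbol\pi_2\boldsymbol\pi_1^T$ at $z$. Let $\tilde X_k,\tilde a$ be given by it for $\tilde B=\boldsymbol\pi_4\boldsymbol\pi_3^T$ at $\tilde z$. Then
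$$
a\to\frac{r_{12}(z)}{z^2(1-d(z,z))},\qquad \tilde a\to\frac{r_{34}(\tilde z)}{\tilde z^2(1-d(\tilde z,\tilde z))}.
$$
From now on $Q_k,\kappa_n,\theta_k$ refer to the pair $(z,\tilde z)$, and
$$
w_{ij}=\boldsymbol\pi_i^TQ_0\boldsymbol\pi_j\to\frac{r_{ij}(z,\tilde z)}{z\tilde z}.
$$

Given the past, $\varepsilon_k$ is centered and independent of $t_k$. Therefore
$$
E_{k-1}X_k\tilde X_k=\kappa_n\,E_{k-1}\bigl[\varepsilon_k(R_kBR_k)\,\varepsilon_k(\tilde R_k\tilde B\tilde R_k)\bigr]+a\tilde a\,(\kappa_n-\tau\tilde\tau).
$$
Write $v_{ij}=\boldsymbol\pi_i^TR_k\Sigma\tilde R_k\boldsymbol\pi_j$. By Lemmas B.1 and A.4, the expectation on the right equals
$$
v_{13}v_{24}+v_{14}v_{23}+O(n^{-1})=\frac{w_{13}w_{24}+w_{14}w_{23}}{\theta_{k-1}\theta_k}+O_1(n^{-1/2}).
$$
The sum over $k$ telescopes, because $k/\theta_k-(k-1)/\theta_{k-1}=1/(\theta_{k-1}\theta_k)$. Hence
$$
\frac p{n^2}\sum_{k=1}^nE_{k-1}X_k\tilde X_k=\frac{c_n\kappa_n}{\theta_n}(w_{13}w_{24}+w_{14}w_{23})+c_na\tilde a\,(\kappa_n-\tau\tilde\tau)+O_1(n^{-1/2}).
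$$
This converges in $L^1$ to the right side of (2.2) with $(z_1,z_2)=(z,\tilde z)$.

By Lemma A.5, $M_n^{12}(z)=-n^{-1}\sqrt p\,\sum_kX_k+o_P(1)$, and by Lemma B.1, $E|X_k|^4\le C$. Replacing $z$ by $\bar z$ conjugates $X_k$, so the computation above also gives the covariances of the real and imaginary parts. Apply Lemma B.3 to real linear combinations of these parts. The Cramér–Wold device then gives the asserted convergence at any finite set of non-real points.

#### A.3.4. Tightness

Let $M_n$ be any one of the $M_n^{ij}$. By Theorem 2.1, on bounded sets we have
$$
E|M_n(z)|\le\exp(C|\Im z|^{-m}),\qquad z\notin\mathbb R,\tag{A.9}
$$
where we may take $m$ to be a positive integer. We claim that each $x\in\mathcal Z$ is the center of a disc $U$ for which the variables $\sup_U|M_n|$ are tight. For non-real $x$, this follows from (A.9) and Cauchy's formula on a small circle.

Let $x$ be real. Choose a closed rhombus $\mathcal D\subset\mathcal Z$ with two vertices at $x\pm\ell$, whose sides make the angle $\alpha=\pi/(3m)$ with the real axis. Put
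$$
F(z)=\exp\bigl\{-\Lambda(\ell+z-x)^{-m}-\Lambda(\ell-z+x)^{-m}\bigr\},\qquad\Lambda=2C/\sin^m\alpha .
$$
For $z\in\mathcal D$, both numbers $w=\ell\pm(z-x)$ satisfy $|\arg w|\le\alpha$, so $\Re\,w^{-m}\ge|w|^{-m}/2$. Thus $F$ is continuous on $\mathcal D$, with value zero at $x\pm\ell$. It is holomorphic and nonzero in the interior.

On $\partial\mathcal D$, one of the two numbers $w$ has modulus $|\Im z|/\sin\alpha$. Hence $|F(z)|\le\exp(-C|\Im z|^{-m})$ there, and (A.9) gives $E|F(z)M_n(z)|\le1$ at every non-real point of $\partial\mathcal D$.

Let $\Omega_n$ be the event that $S_n$ has no eigenvalue in $\mathcal D$. By (d), $P(\Omega_n)\to1$, and on $\Omega_n$ the function $M_n$ is holomorphic near $\mathcal D$. Let $U$ be a closed disc about $x$ in the interior of $\mathcal D$. Cauchy's formula for $FM_n$ gives
$$
E\Bigl[1_{\Omega_n}\sup_U|M_n|\Bigr]\le C_U\int_{\partial\mathcal D}E|F(z)M_n(z)|\,|dz|\le C_U\,\operatorname{length}(\partial\mathcal D).
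$$
This proves the claim.

Now let $\mathcal K\subset\mathcal Z$ be compact. After enlarging it, we may assume that it is a finite union of closed discs. By the claim, the supremum of $|M_n|$ over a neighborhood of $\mathcal K$ is tight. Cauchy's estimate for the derivative and the Arzelà–Ascoli theorem show that $M_n$ is tight in $C(\mathcal K)$.

By Section A.3.3, every limit point is a continuous process that is centered Gaussian, with covariance (2.2), on the dense set of non-real points. This determines its law. Limits of Gaussian vectors are Gaussian and their covariances converge, so the process is Gaussian on all of $\mathcal K$ and (2.2) extends by continuity. Theorem 2.2 is proved. ∎

## Appendix B. Auxiliary lemmas

**Lemma B.1.** *Let $y=\sqrt p\,\Gamma u$ with $u$ uniform on $S^{p-1}$, let $\Sigma=\Gamma\Gamma^T$, and put $\varepsilon(A)=y^TAy-\operatorname{tr}A\Sigma$. For non-random complex matrices $A,B$, we have $E\varepsilon(A)=0$, $\|\varepsilon(A)\|_4\le C\|\Sigma\|\,\|A\|_F$, and*
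$$
E\,\varepsilon(A)\varepsilon(B)=\frac p{p+2}\bigl(\operatorname{tr}A\Sigma B\Sigma+\operatorname{tr}A\Sigma B^T\Sigma\bigr)-\frac2{p+2}\operatorname{tr}A\Sigma\,\operatorname{tr}B\Sigma .
$$

*Proof.* Replacing $A,B$ by $\Gamma^TA\Gamma,\Gamma^TB\Gamma$, we may assume $\Gamma=I$. Write $y=\sqrt p\,\xi/\|\xi\|$ with $\xi$ standard Gaussian, so that $y$ and $\|\xi\|$ are independent. Since $E\|\xi\|^2=p$ and $E\|\xi\|^4=p(p+2)$, the second moments of $y$ are those of $\xi$, and its fourth moments are $p/(p+2)$ times those of $\xi$. This gives both identities.

For the inequality we may take $A$ real and symmetric. Let $A_0=A-p^{-1}(\operatorname{tr}A)I$, with eigenvalues $\lambda_i$. Then $\varepsilon(A)=E[\xi^TA_0\xi\mid y]$, and Jensen's inequality gives
$$
E\varepsilon(A)^4\le E\Bigl(\sum_i\lambda_i(\xi_i^2-1)\Bigr)^4\le60\|A\|_F^4.\qquad∎
$$

**Lemma B.2 (Gronwall).** *If $0\le a_k\le A+\frac Kn\sum_{j<k}a_j$ for $0\le k\le n$, then $a_k\le Ae^K$.*

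*Proof.* By induction, $a_k\le A(1+K/n)^k$. ∎

**Lemma B.3 (martingale CLT).** *For each $n$, let $(W_{nk})_{k\le n}$ be real martingale differences. Suppose that $\sum_kE_{k-1}W_{nk}^2\to\sigma^2$ in $L^1$ for a constant $\sigma^2$, and that $\sum_kEW_{nk}^4\to0$. Then $\sum_kW_{nk}$ converges in distribution to $N(0,\sigma^2)$.*

For $\sigma>0$ this is [2, Theorem 35.12], since the fourth-moment condition implies Lindeberg's condition. For $\sigma=0$ the sum tends to zero in $L^2$.
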